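\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}{Question}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{o_{\mathrm{p}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Two-Point Threshold and Limit Law for the \\ Domination Number of Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $p \gg 1/n$, we prove that the domination number of $G_{n,p}$ is two-point concentrated if and only if $p \gg (\log n)^{2/3}n^{-2/3}$, and that it is asymptotically normal on the scale $\sqrt{2}\log(np)/(np^{3/2})$ in the whole range $1/n \ll p \ll (\log n)^{2/3}n^{-2/3}$. This sharpens a theorem of Bohman, Warnke and Zhu, and answers their concentration and anti-concentration questions. For $G_{n,m}$ we extend two-point concentration from $n^{4/3+o(1)}$ down to $n^{5/4+o(1)}$ edges.

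In very sparse graphs our moment estimates are much too coarse to detect the fluctuations. We use them only to group the nearly optimal dominating sets into clusters, and obtain the limit law by following how the number of clusters responds to a single edge.
\end{abstract}

\section{Introduction}
Many parameters of the binomial random graph $G_{n,p}$ take one of two consecutive values whp (with probability tending to one as $n\to\infty$), at least for some range of $p=p(n)$. It is usually harder to say where this range ends, and what the distribution looks like beyond it. This paper settles both problems, for all $p\gg 1/n$, for the domination number $\gamma(G)$: the minimum size of a vertex set $A$ such that each vertex outside $A$ is adjacent to a vertex of $A$.

Two-point concentration of $\gamma(G_{n,p})$ is due to Weber~\cite{W} for $p=1/2$, to Wieland and Godbole~\cite{WG} for constant or slowly decaying $p$, and to Glebov, Liebenau and Szab\'o~\cite{GLS} for $p\gg(\log n)^2n^{-1/2}$. The strongest result we are aware of (see also the recent account in~\cite{P}) is that of Bohman, Warnke and Zhu~\cite[Theorem~1]{BWZ}, who proved it for $(\log n)^3n^{-2/3}\le p\le 1$. For $1/n\ll p\ll(\log n)^{2/3}n^{-2/3}$ they showed that it fails at some edge-probability in $[p,2p]$, for infinitely many $n$. They asked whether $\gamma(G_{n,p})$ is concentrated, and whether it is anti-concentrated, on the scale $1/(np^{3/2})$ up to logarithmic factors, for every $1/n\ll p\ll n^{-2/3}$; see \cite[Questions~1 and~2]{BWZ}.

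Our first result identifies the exact range of two-point concentration.

\begin{theorem}[Threshold for two-point concentration]\label{thm:threshold}
Let $1/n\ll p\le 1$. An integer $\hat r=\hat r(n,p)$ with $\Pr(\gamma(G_{n,p})\in\{\hat r,\hat r+1\})\to1$ exists if and only if $p\gg(\log n)^{2/3}n^{-2/3}$.
\end{theorem}

\noindent
We deduce it from our main result, which says that the fluctuations of $\gamma(G_{n,p})$ are those of the number of edges. Let $\Phi$ be the standard normal distribution function, and put
\[
N:=\binom n2,\qquad \xi:=\frac{e(G_{n,p})-Np}{\sqrt{Np}},\qquad \sigma:=\frac{\sqrt2\,\log(np)}{np^{3/2}}.
\]
We write $\gamma=\lceil y+\op(a)\rceil$ if, for every fixed $\eta>0$, whp $\lceil y-\eta a\rceil\le\gamma\le\lceil y+\eta a\rceil$.

\begin{theorem}[Limit law]\label{thm:main}
Let $1/n\ll p\le n^{-3/5}$. There is a real number $g=g(n,p)$ such that
\begin{equation}\label{eq:main}
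\gamma(G_{n,p})=\bigl\lceil g-\sigma\xi+\op(1+\sigma)\bigr\rceil .
\end{equation}
In particular, if $p=O((\log n)^{2/3}n^{-2/3})$, then
\begin{equation}\label{eq:cdf}
\sup_{k\in\mathbb Z}\Bigl|\Pr\bigl(\gamma(G_{n,p})\le k\bigr)-\Phi\Bigl(\frac{k-g}{\sigma}\Bigr)\Bigr|\to0,
\end{equation}
and if $p\ll(\log n)^{2/3}n^{-2/3}$, then $(\gamma(G_{n,p})-g)/\sigma$ converges in distribution to a standard normal.
\end{theorem}

\noindent
Thus, below the threshold, an interval can contain $\gamma(G_{n,p})$ whp exactly when its length is $\gg\sigma$. This answers both questions of~\cite{BWZ} affirmatively, however slowly $np$ tends to infinity. For $p\ge n^{-7/10}$ our $g$ is the root of an explicit equation, and for smaller $p$ it is a median.

It was also suggested in~\cite{BWZ} that the uniform random graph $G_{n,m}$ might have a more concentrated domination number than $G_{n,p}$ when $m\ll n^{4/3}$. This is indeed the case.

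\begin{theorem}[Two-point concentration in $G_{n,m}$]\label{thm:Gnm}
If $(\log n)^{5/2}n^{5/4}\ll m\le n^{7/5}$, then $\gamma(G_{n,m})$ is concentrated on two consecutive values.
\end{theorem}

Besides~\cite{BWZ}, the closest earlier work is that of Bohman and Hofstad~\cite{BH} on the independence number. They proved two-point concentration in $G_{n,m}$ for $m>n^{5/4+\eta}$, and deduced the extent of concentration in $G_{n,p}$ for $p>n^{-3/4+\eta}$. For $p\ge n^{-7/10}$ we follow their plan of fixing the number of edges first, and we divide the second moment according to the intersection size as in~\cite{BWZ}.

For smaller $p$ we need a different argument, which borrows several general ideas. Clusters of solutions and their frozen variables come from random constraint satisfaction~\cite{ART,MMZ}, and counting clusters is central to the work of Ding, Sly and Sun~\cite{DSS} on random regular graphs. The link between small variance and many dissimilar near-optima is due to Chatterjee~\cite{C}. Boosting a weak second moment bound by a concentration inequality goes back to Frieze~\cite{F}.

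\subsection{Organization of the paper}
Section~\ref{sec:barrier} explains informally why moments do not suffice. Section~\ref{sec:moments} contains the moment estimates. Section~\ref{sec:dense} derives Theorems~\ref{thm:threshold}--\ref{thm:Gnm} from them and from a central limit theorem for sparse graphs, which is proved in Section~\ref{sec:sparse}. Section~\ref{sec:conclusion} lists some remaining problems.

\subsection{Second moment difficulty below $p=n^{-3/4}$}\label{sec:barrier}
This subsection is motivation only. Write $d=np$ and $L=\log d$. Near the optimum, the logarithm of the expected number of dominating $r$-sets grows by about $L^2$ when $r$ increases by one, and by about $2L^3/d^2$ when an edge is added. So $T=d^2/(2L)$ edges should be worth one vertex, which suggests fluctuations of size $\sqrt{Np}/T\sim\sigma$. With the number of edges fixed, our second moment bound exceeds the squared first moment by a factor $\exp(O(nL^{10}/d^4))$. This confirms the prediction for $d$ somewhat above $n^{1/4}$. For slowly growing $d$, however, the exponent is nearly linear in $n$, whereas $\sigma\le\sqrt n$.

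Two things must then be shown by other means. The first is that $\gamma$ varies by $o(\sigma)$ once the number of edges is fixed. Different clusters of small dominating sets rely on almost uncorrelated sets of edges. Hence most edge deletions destroy nearly the same proportion of the clusters, and the Efron--Stein inequality converts this into a variance bound. The second is that $T$ edges are worth one vertex locally, and not just on average. For this we allow some vertices to be exempt from being dominated. We show that adding $T$ random edges has the same effect as exempting $d$ random vertices. Exempting the neighborhood of a vertex amounts to receiving that vertex for free, which saves one vertex because the minimum dominating sets cover almost the whole graph.

\section{Key ingredient: moments with a fixed number of edges}\label{sec:moments}
From now on $d:=np$ satisfies $1\ll d=O(n^{2/5})$, the integer $n$ is large, and
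\[
L:=\log d,\qquad \Lambda:=nL^{10}/d^4,\qquad \eps:=d^{-1/30}.
\]
We work with multigraphs on $[n]$. Under $\Pr_x$ each pair carries an independent Poisson number of edges with mean $x$, so the underlying simple graph is $G_{n,1-e^{-x}}$. Let $M$ be the total number of edges. Under $\Pr^m:=\Pr_x(\,\cdot\mid M=m)$ the edges are $m$ independent uniform pairs, whatever the value of $x$. Let $\cD_A$ be the event that $A$ is dominating, let $X_r$ count the dominating $r$-sets, and let $\rho_x(s):=\Pr_x(\cD_A\cap\cD_B)$ for $r$-sets with $|A\cap B|=s$.

In this section $t:=m/N$. We call $(r,m)$ \emph{admissible} if $nt\sim d$ and $e^{-rt}\sim L^2/d$; then $r\sim nL/d$. Put
\begin{gather*}
b_x:=\frac1{e^{rx}-1},\qquad \mu:=\frac{r^2}{n}\sim\frac{nL^2}{d^2},\qquad \nu:=r^2b_t^2t\sim\frac{nL^6}{d^3},\qquad I(x):=m\Bigl(\frac xt-1-\log\frac xt\Bigr),\\
\phi(x):=\log\Pr_x(\cD_A)=(n-r)\log(1-e^{-rx}),\qquad \Psi=\Psi(r,m):=\log\binom nr+\phi(t)-\nu .
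\end{gather*}
Stirling's formula gives $\Pr_x(M=m)\sim e^{-I(x)}/\sqrt{2\pi m}$, so every event $\cD$ satisfies
\begin{equation}\label{eq:tilt}
\Pr^m(\cD)=(1+o(1))\,e^{I(x)}\,\Pr_x(\cD)\cdot\sqrt{2\pi m}\;\Pr_x(M=m\mid\cD).
\end{equation}
The point is that we may choose $x$ to suit the event.

\begin{theorem}[Moment estimates]\label{thm:moments}
Let $(r,m)$ be an admissible pair of integers. Then
\begin{equation}\label{eq:first}
\E^mX_r=e^{\Psi+O(\Lambda)+o(1)} .
\end{equation}
There are rates $x(s)=t(1+O(L^3/d^2))$ such that $u_s:=\binom nr\binom rs\binom{n-r}{r-s}e^{I(x(s))}\rho_{x(s)}(s)$ satisfies
\begin{equation}\label{eq:second}
\E^mX_r^2\le(1+o(1))\sum_{0\le s\le r}u_s\le e^{O(\Lambda)+o(1)}\bigl(e^{2\Psi}+e^{\Psi}\bigr)
\end{equation}
and, for every integer $k\ge n/d^5$,
\begin{equation}\label{eq:middle}
\sum_{(1+\eps)\mu<s\le r-k}u_s\le e^{O(\Lambda)+o(1)}\bigl(e^{2\Psi-\eps^2\mu/7}+e^{\Psi-kL^2/4}\bigr).
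\end{equation}
\end{theorem}

As observed in~\cite{BWZ}, the delicate factor in $\rho_x(s)$ is the probability that $A$ and $B$ dominate each other. We need its second-order term with the right constant. We get it from a Gaussian integral representation (a Hubbard--Stratonovich transformation), in place of the Janson-type inequality of~\cite{BWZ}.

\begin{lemma}[Pair probability]\label{lem:pair}
If $(r,m)$ is admissible and $x=t(1+O(L^3/d^2))$, then uniformly in $0\le s\le r$,
\[
\log\rho_x(s)\le2\phi(x)+\nu+nb_x^2(e^{sx}-1)+O(\Lambda)+o(1).
\]
\end{lemma}

\begin{proof}
Write $k=r-s$, $\ell=rx$, $q=e^{-\ell}$ and $b=b_x=b_t(1+O(L^4/d^2))$. Each of the $n-r-k$ vertices outside $A\cup B$ is dominated by both sets with probability $1-2q+q^2e^{sx}=(1-q)^2(1+b^2(e^{sx}-1))$. These events are independent of each other and of the edges inside $A\cup B$.

Let $w$ be a complex random variable whose real and imaginary parts are independent centered normals of variance $x/2$, so that $\E e^{iw+j\bar w}=e^{ijx}$ for all integers $i,j$. By inclusion--exclusion over the undominated vertices of $A\setminus B$ and $B\setminus A$, the two sets dominate each other with probability
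\[
\sum_{i,j}\binom ki\binom kj(-q)^{i+j}e^{ijx}=\E|1-qe^w|^{2k}=(1-q)^{2k}\,\E|1-z|^{2k},\qquad z:=b(e^w-1).
\]
It remains to show that $\E|1-z|^{2k}\le e^{\nu+O(\Lambda)+o(1)}$.

If $|w|\le1$, then $\log|1-z|^2\le-2\Rea z+|z|^2\le-2b\Rea w+3b|w|^2$. With $\eta:=3kbx=O(L^3/d)$, this part of the expectation is at most
\[
\E e^{-2kb\Rea w+\eta|w|^2/x}=\frac1{1-\eta}\exp\Bigl(\frac{k^2b^2x}{1-\eta}\Bigr)\le e^{\nu+O(\Lambda)+o(1)} .
\]
If $y:=|w|>1$, then $\log|1-z|^2\le2\log(1+2e^{y-\ell})\le3y^2/(4\ell)$. Indeed, the middle expression is at most $4e^{-\ell/2}$ for $y\le\ell/2$, and at most $2\log3+y^2/(2\ell)$ for $y>\ell/2$. As $|w|^2/x$ is a standard exponential variable, this part contributes at most $\E[e^{3|w|^2/(4x)}\one_{\{|w|>1\}}]=4e^{-1/(4x)}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Let $c:=\phi'(t)/N=(n-r)rb_t/N\sim2L^3/d^2$, and note that $mc^2=2\nu+O(\Lambda)$. For $x=t(1-y)$ with $0\le y\le2c$ we have $b_x=b_t(1+O(Lc))$ and $\phi''(x)=O(nr^2b_t)$. Taylor's formula gives
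\begin{equation}\label{eq:taylor}
\phi(x)=\phi(t)-mcy+O(\Lambda),\qquad I(x)=my^2/2+O(\Lambda).
\end{equation}

Given $\cD_A$, the numbers of edges from the vertices outside $A$ to $A$ are independent Poisson variables conditioned to be positive. Hence $\E_x(M\mid\cD_A)=Nx+(n-r)rxb_x=m(1-y)(1+c+O(Lc^2))$. This equals $m$ at some $x_1=t(1-c+O(Lc^2))$. Under $\Pr_{x_1}(\,\cdot\mid\cD_A)$ the number of edges meeting $A$ has variance $O(nL)=o(m)$, and the number of other edges is an independent Poisson variable with mean $(1+o(1))m$. Chebyshev's inequality and the local limit theorem for the Poisson distribution give $\Pr_{x_1}(M=m\mid\cD_A)\sim(2\pi m)^{-1/2}$. By~\eqref{eq:taylor},
\begin{equation}\label{eq:xone}
\phi(x_1)+I(x_1)=\phi(t)-\nu+O(\Lambda),
\end{equation}
so~\eqref{eq:first} follows from~\eqref{eq:tilt}.

Similarly, the edges disjoint from $A\cup B$ are independent of all other edges and of $\cD_A\cap\cD_B$. Thus $\Pr_x(M=m\mid\cD_A\cap\cD_B)\le(1+o(1))(2\pi m)^{-1/2}$ whenever $x\sim t$, which gives the first inequality in~\eqref{eq:second}.

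For $s\le r-1/t$ we take $x(s)=x_2:=t(1-2c)$, for which $2\phi(x_2)+I(x_2)=2\phi(t)-4\nu+O(\Lambda)$. By Lemma~\ref{lem:pair},
\begin{equation}\label{eq:us}
u_s\le e^{2\Psi-\nu+O(\Lambda)+o(1)}H_se^{J_s},\qquad H_s:=\frac{\binom rs\binom{n-r}{r-s}}{\binom nr},\qquad J_s:=nb_{x_2}^2(e^{sx_2}-1).
\end{equation}
We use the standard hypergeometric bound $\sum_sH_se^{\lambda s}\le\exp(\mu(e^\lambda-1))$ for $\lambda\ge0$. For $s\ge\mu$ it implies $H_s\le e^{-h_s}$, where $h_s:=s\log(s/\mu)-s+\mu$.

\medskip\noindent\textbf{Case 1: $s\le(1+\eps)\mu$.}
Put $\lambda:=\nu/\mu=nb_t^2t\sim L^4/d$. Since $st=O(L^2/d)$, we have $J_s\le\lambda s+O(\Lambda)$. Also $\mu(e^\lambda-1)=\nu+O(\Lambda)$. By~\eqref{eq:us}, these $u_s$ sum to at most $e^{2\Psi+O(\Lambda)+o(1)}$.

\medskip\noindent\textbf{Case 2: $(1+\eps)\mu<s\le r-1/t$.}
Here $h_s\ge\eps^2s/3$. If $s\le3r/4$, then $J_s=O(\lambda se^{3rt/4})=O(sL^4d^{-1/4})=o(h_s)$. If $s>3r/4$, then $J_s\le(1/e+o(1))rL$ and $h_s\ge(3/4-o(1))rL$. Either way $J_s\le h_s/2$. Since $\eps^2\mu\gg\log n$, these $u_s$ sum to at most $e^{2\Psi+O(\Lambda)-\eps^2\mu/7}$.

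\medskip\noindent\textbf{Case 3: $s=r-j$ with $0\le j<1/t$.}
Now take $x(s)=x_1$. Given $\cD_A$, the vertices outside $A\cup B$ independently have no neighbor in $B$ with probability $b_{x_1}(1-e^{-jx_1})\ge0.6\,jx_1b_{x_1}$. So $\Pr_{x_1}(\cD_B\mid\cD_A)\le e^{-jL^2/2}$. By~\eqref{eq:xone}, we get $u_r=e^{\Psi+O(\Lambda)}$ and $u_{r-j}\le u_r(en/j)^{2j}e^{-jL^2/2}$ for $j\ge1$. The factor $(en/j)^{2j}$ is $e^{O(jL)}$ for $j\ge n/d^5$, and $e^{O(\Lambda)}$ for smaller $j$.

\medskip
Summing over the three cases proves~\eqref{eq:second} and~\eqref{eq:middle}.
\end{proof}

\section{Threshold and limit law: Proofs of Theorems~\ref{thm:threshold}--\ref{thm:Gnm}}\label{sec:dense}
Put $t_0:=-\log(1-p)$, $m_0:=Nt_0$ and $T:=d^2/(2L)$, so that $\sigma\sim\sqrt{m_0}/T$. Extend $\Psi$ to real arguments by means of the Gamma function. If $e^{-rt_0}=aL^2/d$ with $a>0$ fixed, then $\Psi(r,m_0)=(1-a+o(1))nL^2/d$. So we may choose a real $r_0$ with
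\[
\Psi(r_0,m_0)=0\qquad\text{and $(r_0,m_0)$ admissible.}
\]
At admissible points $\partial_r\Psi=(n-r)tb_t+O(L)\sim L^2$ and $\partial_m\Psi\sim(n-r)rb_t/N\sim L^2/T$. Consequently, for $r=r_0+o(1/t_0)$ and $m=m_0+o(m_0/L)$, the pair $(r,m)$ is admissible and
\begin{equation}\label{eq:linear}
\Psi(r,m)=(1+o(1))L^2(r-r_0)+(1+o(1))L^2(m-m_0)/T .
\end{equation}

\begin{lemma}[Denser graphs]\label{lem:dense}
Suppose that $\Lambda\to0$, and that $m=m_0+yT$ is an integer with $y=O(1+\sigma)$. Then under $\Pr^m$ we have $\gamma=\lceil r_0-y+\op(1+|y|)\rceil$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. For $r=\lceil r_0-y-\eta(1+|y|)\rceil-1$, estimate~\eqref{eq:linear} gives $\Psi\to-\infty$, so whp $X_r=0$ by~\eqref{eq:first}. For $r=\lceil r_0-y+\eta(1+|y|)\rceil$ it gives $\Psi\to\infty$, so whp $X_r>0$ by~\eqref{eq:first}, \eqref{eq:second} and Chebyshev's inequality.
\end{proof}

The complementary range is the subject of Section~\ref{sec:sparse}.

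\begin{theorem}[Sparser graphs]\label{thm:sparse}
If $1\ll d=O(n^{3/10})$, then there is $g=g(n,p)$ such that under $\Pr_{t_0}$ we have $\gamma=g-(M-m_0)/T+\op(\sigma)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Realize $G_{n,p}$ as the simple graph underlying $\Pr_{t_0}$. The surplus $M-e(G_{n,p})$ has variance $O(Nt_0^2)=O(d^2)$, and $d=o(T)$. Hence $(M-m_0)/T=\sigma\xi+\op(1+\sigma)$. Now~\eqref{eq:main} follows from Theorem~\ref{thm:sparse} if $d<n^{3/10}$. Otherwise it follows, with $g=r_0$, by conditioning on $M$ and applying Lemma~\ref{lem:dense}. Finally, $\xi$ is asymptotically standard normal, while $\sigma=\Omega(1)$ for $p=O((\log n)^{2/3}n^{-2/3})$ and $\sigma\to\infty$ for $p\ll(\log n)^{2/3}n^{-2/3}$. This gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $p\gg(\log n)^{2/3}n^{-2/3}$. The case $p>n^{-3/5}$ is covered by \cite[Theorem~1]{BWZ}, quoted in the introduction. Otherwise $\sigma\to0$, and~\eqref{eq:main} reads $\gamma=\lceil g+\op(1)\rceil$. Conversely, if $p=O((\log n)^{2/3}n^{-2/3})$ along a subsequence, then by~\eqref{eq:cdf} any two consecutive values have total probability at most $2\Phi(1/\sigma)-1+o(1)$ there. This is bounded away from one.
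\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gnm}]
Generate $G_{n,m}$ by drawing independent uniform pairs until $m$ distinct ones have appeared. The number $M^*$ of draws is a sum of independent geometric variables, with $\E M^*\sim m$ and $\Var M^*=O(m^2/N)$. Choose $p$ so that $m_0=\E M^*$. Then $d\sim2m/n$ and $\Lambda\to0$. Whp $M^*$ lies between the two numbers $\lfloor m_0\pm d^{3/2}\rfloor=m_0+o(T)$. Applying Lemma~\ref{lem:dense} to both and using monotonicity, we get $\gamma(G_{n,m})=\lceil r_0+\op(1)\rceil$.
\end{proof}

\section{Central limit theorem: Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}
In this section $1\ll d=O(n^{3/10})$, and $\mu,\nu,b_{t_0}$ are evaluated at $(r_0,m_0)$. Put
\[
k_0:=\lfloor\eps^3n/d^3\rfloor,\qquad r_+:=\lceil r_0\rceil+k_0,\qquad r_-:=r_+-10k_0,\qquad K:=\lceil d^3\rceil,
\]
and $P_0:=nr_0t_0b_{t_0}\sim nL^3/d$. Since $\sigma^2=2nL^2/d^3$, we have
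\begin{equation}\label{eq:scales}
\sigma\to\infty,\qquad \Lambda+\sigma\log n\ll k_0,\qquad \Lambda+n^{1/100}\ll k_0^2/\nu\ll k_0L^2\ll\eps^2\nu,\qquad \eps\nu\ll\sigma^2.
\end{equation}

We enrich the model by declaring each vertex \emph{exempt}, independently with probability $1-e^{-\theta}$. A set is now dominating if every non-exempt vertex outside it has a neighbor in it, and $\gamma$ is the least size of such a set. The resulting laws are $\Pr_{t,\theta}$ and $\Pr^m_\theta$, where $t$ is no longer tied to $m$. All estimates below are uniform over
\begin{equation}\label{eq:window}
m=m_0+O(\sqrt{m_0}\log n),\qquad Nt=m_0+O(\sqrt{m_0}\log n),\qquad 0\le\theta\le t .
\end{equation}
For such $m$ and for $r=r_0+O(k_0)$, estimates~\eqref{eq:linear} and~\eqref{eq:scales} give
\begin{equation}\label{eq:psiwindow}
\Psi(r,m)=L^2\bigl(r-r_0+o(k_0)\bigr).
\end{equation}

An edge is \emph{private} for $A$ if it is the only edge between $A$ and some non-exempt vertex $v\notin A$, called its \emph{head}. Regard each edge as two opposite arcs, and let $P(A)$ be the set of private edges of $A$, directed towards their heads. A \emph{solution} is a dominating set of size at most $r_+$. Let $\cE$ be the event that $|M-m_0|\le\eps m_0$ and that all solutions $A,B$ (possibly equal) satisfy the following:
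\begin{itemize}
\item[(E1)] either $|A\cap B|\le(1+2\eps)\mu$ or $|A\cap B|\ge r_-$;
\item[(E2)] $(1-\eps)P_0\le|P(A)|\le(1+\eps)P_0$;
\item[(E3)] if $|A\cap B|\le(1+2\eps)\mu$, then $|P(A)\cap P(B)|\le(1+4\eps)\nu$.
\end{itemize}

\begin{lemma}[Clustering]\label{lem:cluster}
$\Pr^m_\theta(\cE)\ge1-e^{-k_0L^2}$.
\end{lemma}

Suppose that (E1) holds. Then $\gamma\ge r_-$, as otherwise some $A=B$ of size $r_--1$ would violate it. The relation $|A\cap B|\ge r_-$ is an equivalence relation on solutions, because $r_+-20k_0>(1+2\eps)\mu$. We call its classes \emph{clusters}. Order all vertex sets by size, breaking ties lexicographically, and call the first member of a cluster its \emph{leader}. A vertex is \emph{loose} for a leader $A$ if it lies in, or has a neighbor in, $B\setminus A$ for some $B$ in the cluster of $A$ with $|B|=|A|$. Let $Y$ count the pairs $(A,v)$ in which $A$ is among the first $K$ leaders and $v$ is loose for $A$. Set $Y:=0$ if (E1) fails.

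\begin{lemma}[Rigidity]\label{lem:rigid}
$\E_{t,\theta}Y\le ne^{-L^2/3}$.
\end{lemma}

For an arbitrary multigraph, let $C_r$ be the largest number of dominating sets of size at most $r$ whose pairwise intersections have size at most $r_+/2$. Adding edges cannot decrease $C_r$. Under (E1), for $r\le r_+$, it equals the number of leaders of size at most $r$. Our smooth substitute for $r_++1-\gamma$ is
\[
Z:=\sum_{r=r_-}^{r_+}\varphi(C_r),\qquad\text{where}\quad\varphi(x):=1-(1-x/K)_+^2 .
\]
Always $0\le Z\le11k_0$. For an edge $e$ of $G$, write $D_e:=Z(G)-Z(G-e)\ge0$.

\begin{lemma}[Edge deletion]\label{lem:delete}
On $\cE$ we have $D_e\le1$ for every edge $e$, and
\[
\sum_eD_e^2=O(\nu),\qquad V:=\min_{\kappa\in\mathbb R}\sum_e(D_e-\kappa)^2=O(\eps\nu+Y).
\]
\end{lemma}

The first of these two bounds lets us show that solutions exist. Let $\cE^*:=\cE\cap\{\gamma\le r_+\}$.

\begin{lemma}[Location]\label{lem:location}
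$\Pr_{t,\theta}(\cE^*)\ge1-n^{-10}$.
\end{lemma}

The last lemma says that there are many optimal clusters, and that about $T$ edges are worth one vertex. Put $w_+:=L/t_0$ and $w_-:=r_--1$, so that $w_+\sim w_-\sim m_0/T$.

\begin{lemma}[Main technical result]\label{lem:drift}
We have $\Pr_{t,\theta}(C_\gamma\le K)=o(1)$. Moreover, uniformly over all non-decreasing $1$-Lipschitz functions $\psi:\mathbb R\to\mathbb R$,
\begin{align}
\E_{t(1+1/w_+)}\psi(\gamma)&\ge\E_t\psi(\gamma-1)-o(1),\label{eq:slow}\\
\E_{t(1+1/w_-)}\psi(\gamma)&\le\E_t\psi(\gamma-1)+o(1).\label{eq:fast}
\end{align}
\end{lemma}

These five lemmas are proved, in the order stated, in Section~\ref{sec:deferred}.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Here $\theta=0$. The Efron--Stein jackknife inequality~\cite{ES} bounds the variance of a symmetric function of $m$ i.i.d.\ variables by $\E\sum_{i=1}^{m+1}(Z_i-\bar Z)^2$. In this formula $Z_i$ is the value of the function on a sample of size $m+1$ with the $i$th variable removed, and $\bar Z$ is the average of the $Z_i$. In our notation, $\Var(Z\mid M=m)\le\E^{m+1}V$. Since $\Pr_t(M=m)=\Pr_t(M=m+1)(m+1)/(Nt)$, Lemmas~\ref{lem:rigid}--\ref{lem:location} give
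\[
\E_t\Var(Z\mid M)\le\E_t\bigl[MV/(Nt)\bigr]=O(\eps\nu+ne^{-L^2/3})+o(1)=o(\sigma^2).
\]
(Outside $\cE$ we used $V\le M(11k_0)^2$ and the Cauchy--Schwarz inequality.) By Lemmas~\ref{lem:location} and~\ref{lem:drift}, whp $Z=r_++1-\gamma$. So $\gamma$ is within $\op(\sigma)$ of a function of $M$, and therefore of its conditional median. That is, if $a(m)$ denotes the least median of $\gamma$ under $\Pr^m$, then
\begin{equation}\label{eq:median}
\gamma=a(M)+\op(\sigma)\qquad\text{under $\Pr_t$, for all $t$ in~\eqref{eq:window}.}
\end{equation}

Put $g:=a(\lfloor m_0\rfloor)$ and $f_n(x):=(a(\lfloor m_0+x\sqrt{m_0}\rfloor)-g)/\sigma$. The functions $f_n$ are non-increasing and vanish at $0$. By~\eqref{eq:median} it suffices to prove $f_n(x)\to-x$ for every $x$, since the convergence is then locally uniform. By Helly's selection theorem we may assume that $f_n$ converges pointwise to some $f:\mathbb R\to[-\infty,\infty]$, and we must identify $f$.

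Fix $u>0$ and a bounded non-decreasing $1$-Lipschitz function $\chi$, extended continuously to $\pm\infty$. Let $j:=\lfloor u\sigma\rfloor$ and $t_\pm:=t_0(1+1/w_\pm)^j$, so that $Nt_\pm=m_0+(u+o(1))\sqrt{m_0}$. Apply each of~\eqref{eq:slow} and~\eqref{eq:fast} $j$ times, to translates of $y\mapsto\sigma\chi((y-g)/\sigma)$. After division by $\sigma$ this yields
\[
\E_{t_-}\chi\Bigl(\frac{\gamma-g}\sigma\Bigr)-o(1)\le\E_{t_0}\chi\Bigl(\frac{\gamma-g}\sigma-u\Bigr)\le\E_{t_+}\chi\Bigl(\frac{\gamma-g}\sigma\Bigr)+o(1).
\]
Let $\zeta$ be standard normal. By~\eqref{eq:median} and the central limit theorem for $M$, the two outer terms tend to $\E\chi(f(\zeta+u))$, and the middle one to $\E\chi(f(\zeta)-u)$. Hence $f(\zeta+u)$ and $f(\zeta)-u$ have the same law. Both are non-increasing functions of $\zeta$, so they agree almost surely. Thus, for each $u>0$, we have $f(x+u)=f(x)-u$ for almost every $x$. As $f$ is monotone and $f(0)=0$, this forces $f(x)=-x$.
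\end{proof}

\subsection{Deferred proofs and estimates}\label{sec:deferred}

\subsubsection{Clustering: Proof of Lemma~\ref{lem:cluster}}
We use Theorem~\ref{thm:moments} with $r:=r_++2$, for which $\Psi=(1+o(1))k_0L^2$ by~\eqref{eq:psiwindow}. Let $A,B$ have size at most $r_+$, let $s:=|A\cap B|$, and put $x:=x(s+2)$. Add the same two new vertices to both sets. Any other vertex is adjacent to one of these two with probability $1-e^{-2x}\ge1-e^{-\theta}$, so they can play the role of the exemptions. Enlarging the sets further to size $r$, without changing their intersection, shows that $\Pr_{x,\theta}(\cD_A\cap\cD_B)\le\rho_x(s+2)$.

By monotonicity of multinomial coefficients, there are at most $n^2\binom nr\binom r{s+2}\binom{n-r}{r-s-2}$ such pairs $(A,B)$. Also, as in~\eqref{eq:tilt}, $\Pr^m_\theta(\cD)\le ne^{I(x)}\Pr_{x,\theta}(\cD)$ for every event $\cD$. So, given events $\mathcal B_{A,B}$, the expected number of pairs of solutions with intersection size $s$ for which $\mathcal B_{A,B}$ holds is at most
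\begin{equation}\label{eq:pairs}
n^3u_{s+2}\cdot\max_{A,B}\Pr_{x,\theta}(\mathcal B_{A,B}\mid\cD_A\cap\cD_B).
\end{equation}
Bounding the maximum by one and using~\eqref{eq:middle} with $k=10k_0$, we see that (E1) fails with probability at most $e^{-(3/2-o(1))k_0L^2}$.

For (E2) and (E3) we may thus restrict to sizes $|A|,|B|\in[r_-,r_+]$. Given $\cD_A\cap\cD_B$, the vertices outside $A\cup B$ remain independent as regards their exemptions and their edges to $A\cup B$. For $A=B$, it follows that $|P(A)|$ is binomial with mean
\[
(1+O(L^2/d))\,n|A|xe^{-|A|x}=(1+o(\eps))P_0 .
\]
For $s\le(1+2\eps)\mu$, likewise, $|P(A)\cap P(B)|$ is binomial with mean
\[
(1+O(L^2/d))\,nsxe^{-(|A|+|B|-s)x}\le(1+3\eps)\nu .
\]
By Chernoff's bound, a violation of (E2) or (E3) has conditional probability $e^{-\Omega(\eps^2\nu)}$. Since $\sum_su_s\le e^{(2+o(1))k_0L^2}$ by~\eqref{eq:second}, the lemma follows from~\eqref{eq:pairs} and~\eqref{eq:scales}. \qed

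\subsubsection{Rigidity: Proof of Lemma~\ref{lem:rigid}}
We first show that every loose vertex has a connected witness. Let $A$ be a leader, and let $B$ be a member of its cluster of the same size. Consider the spanning subgraph formed by the edges that meet $A\triangle B$ and do not lie inside $A$. Let $S$ and $S'$ be the intersections of one of its components with $A\setminus B$ and $B\setminus A$.

Then $A':=(A\setminus S)\cup S'$ is dominating. Indeed, a non-exempt vertex not dominated by $A\setminus S$ either lies in $S$, or lies outside $A$ and has a neighbor in $S$. So it belongs to the component. It is not dominated by $A\cap B$, hence it is equal or adjacent to a vertex of $B\setminus A$, and that vertex is in $S'$.

If $|S'|<|S|$, then $A'\supseteq A\cap B$ would be a smaller member of the cluster of $A$. So $|S'|\ge|S|$ in every component, and $|A|=|B|$ forces equality. Put $k:=|S|\le10k_0$, and suppose $k\ge1$. In a minimal subtree of the component containing $S\cup S'$, the other vertices are pairwise non-adjacent and have degree at least two, so there are at most $2k-1$ of them. Therefore, if $v$ is loose for $A$, then there are sets $S\subseteq A$ and $S'\subseteq[n]\setminus A$ of a common size $1\le k\le10k_0$ such that $\cD_{A'}$ and the following event both hold:
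\begin{itemize}
\item[$\cT$:] some tree with at most $4k$ vertices contains $S\cup S'\cup\{v\}$, and each of its edges meets $S\cup S'$ and does not lie inside $A$.
\end{itemize}

Let $F_A$ be the indicator that (E1) holds and $A$ is among the first $K$ leaders. The key observation is that $F_A=1$ is preserved by deleting edges, as long as $A$ stays dominating: the clusters can only shrink or disappear. This lets us apply Harris's inequality~\cite{H}, by which an increasing and a decreasing function of independent variables are non-positively correlated.

Fix $A,S,S',v$. Let $Q$ be the set of non-exempt vertices outside $S\cup S'$ that have a neighbor in $S$ and none in $S'$. Let $J$ count the vertices of $A\setminus S$ with a neighbor in $S$. Put $q:=e^{-r_+t}\sim L^2/d$.

Reveal the exemptions and the edges meeting $S\cup S'$, which determine $Q$, $J$ and $\cT$. Then reveal everything else except the edges between $Q\setminus A$ and $A\setminus S$. These remaining edges do not affect $\cD_A$, so $F_A$ is a decreasing function of them. The event $\cD_{A'}$ requires every vertex of $Q\setminus A$ to have a neighbor in $A\setminus S$. This requirement is increasing, and has conditional probability at most $e^{-q(|Q|-J)}$. Hence
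\[
\E\bigl[F_A\one_{\cT}\one_{\cD_{A'}}\one_{\{J\le dk/4\}}\bigr]\le\E\bigl[F_A\one_{\cT}e^{-q(|Q|-dk/4)}\bigr].
\]
The edges inside $A$ affect neither $\cD_A$ nor $\cT$, and $J$ is an increasing function of them. It is binomial with mean $O(kL)$, so a second application of Harris's inequality gives
\[
\E\bigl[F_A\one_{\cT}\one_{\{J>dk/4\}}\bigr]\le\Pr(J>dk/4)\,\E[F_A\one_{\cT}]\le e^{-dk/4}\,\E[F_A\one_{\cT}].
\]

Now enlarge $\cT$ to the event $\cT'$ that some tree with at most $4k$ vertices contains $S\cup S'\cup\{v\}$. Neither $\cT'$ nor $Q$ depends on $A$, and $\sum_AF_A\le K$. Thus
\[
\E Y\le K\sum_{k=1}^{10k_0}\sum_{S,S',v}\E\Bigl[\one_{\cT'}\bigl(e^{-q(|Q|-dk/4)}+e^{-dk/4}\bigr)\Bigr].
\]
The expected number of choices of a tree together with $S,S',v$ is at most $\sum_{j\le4k}\binom njj^{j-2}t^{j-1}j3^j\le n(9d)^{4k}$. Given that a specified tree is present, the vertices outside it lie in $Q$ independently, with probability $e^{-\theta}(1-e^{-kt})e^{-kt}\sim kt$. So $e^{-q|Q|}$ has conditional expectation at most $e^{-(1-o(1))kL^2}$. Altogether,
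\[
\E Y\le Kn\sum_{k\ge1}(9d)^{4k}e^{-kL^2/2}\le ne^{-L^2/3},
\]
as claimed. \qed

\subsubsection{Edge deletion: Proof of Lemma~\ref{lem:delete}}
Assume $\cE$. For $r\le r_+$, let $\ell_r:=C_r-C_{r-1}$ be the number of leaders of size $r$. Let $\bar y_{r,e}$ count those for which $e$ is private, and put $y_{r,e}:=C_r(G)-C_r(G-e)$.

Deleting an edge can be repaired by adding one vertex, so a cluster whose leader has size below $r$ still contributes to $C_r(G-e)$. A cluster whose leader $A$ has size $r$ still contributes if $e$ is not private for $A$. It does not contribute if $e$ is private for $A$ and the head of $e$ is not loose. Therefore
\begin{equation}\label{eq:y}
0\le y_{r,e}\le\bar y_{r,e}\le\ell_r\qquad\text{and}\qquad\sum_{r\le r_+:\,C_r\le K}\ \sum_e(\bar y_{r,e}-y_{r,e})\le Y .
\end{equation}
In particular $D_e\le\sum_r(\varphi(C_r)-\varphi(C_{r-1}))\le1$.

Put $\beta:=P_0/M=O(L^3/d^2)$, so that $\beta P_0=\beta^2M=(2+O(\eps))\nu$. For a leader $A$, consider the vector $z_A:=\one_{P(A)}-\beta/2$ indexed by the $2M$ arcs. By (E2) and (E3), we have $\|z_A\|^2=O(P_0)$, and distinct leaders satisfy
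\[
\langle z_A,z_B\rangle=|P(A)\cap P(B)|-\tfrac\beta2\bigl(|P(A)|+|P(B)|\bigr)+\tfrac12\beta^2M\le O(\eps\nu).
\]
Let the leaders carry weights $0\le\alpha_A\le2/K$ of total at most one. Then $\|\sum_A\alpha_Az_A\|^2=O(\eps\nu+P_0/K)=O(\eps\nu)$. Adding the two coordinates of each edge, we obtain
\begin{equation}\label{eq:spread}
\sum_e\Bigl(\sum_A\alpha_A\bigl(\one_{\{e\text{ is private for }A\}}-\beta\bigr)\Bigr)^2=O(\eps\nu).
\end{equation}

With $R_{r,e}:=\varphi(C_r)-\varphi(C_r-y_{r,e})-\varphi'(C_r)y_{r,e}$, we split
\begin{equation}\label{eq:split}
D_e=\sum_r\varphi'(C_r)\bar y_{r,e}-\sum_r\varphi'(C_r)(\bar y_{r,e}-y_{r,e})+\sum_rR_{r,e},
\end{equation}
and view the three sums as vectors indexed by the edges. Since $\varphi$ is concave, the weights $\alpha_A=\varphi'(C_{|A|})\le2/K$ have total at most one. By~\eqref{eq:spread}, the first sum is within squared distance $O(\eps\nu)$ of a constant $\kappa\in[0,\beta]$. The second sum has entries in $[0,1]$. As $\varphi'$ vanishes on $[K,\infty)$, its squared norm is at most $Y$ by~\eqref{eq:y}.

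For the third sum, note that $0\le R_{r,e}\le\min\{1,y_{r,e}^2/K^2\}$. If $R_{r,e}\ne0$, then $C_r-y_{r,e}<K$, whence $C_{r-1}<K$ and $\ell_r+K\le3\max\{y_{r,e},K\}$. Using $\bar y_{r,e}^2\le2\ell_r|\bar y_{r,e}-\beta\ell_r|+2\beta^2\ell_r^2$, we find
\[
R_{r,e}\le\frac{9\bar y_{r,e}^2}{(\ell_r+K)^2}\le\frac{18\ell_r}{\ell_r+K}\Bigl(\frac{|\bar y_{r,e}-\beta\ell_r|}{\ell_r+K}+\beta^2\Bigr).
\]
Apply~\eqref{eq:spread} with weight $1/(\ell_r+K)$ on each leader of size $r$. It shows that the last bracket has norm $O(\sqrt{\eps\nu}+\beta^2\sqrt M)=O(\sqrt{\eps\nu})$. Also $\sum_{r:\,C_{r-1}<K}\ell_r/(\ell_r+K)\le2$. By the triangle inequality, the third sum has squared norm $O(\eps\nu)$.

This proves the bound on $V$. Dropping the second sum from~\eqref{eq:split} gives an upper bound on $D_e\ge0$, and so $\sum_eD_e^2=O(\beta^2M+\eps\nu)=O(\nu)$. \qed

\subsubsection{Location: Proof of Lemma~\ref{lem:location}}
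Under $\Pr_{t,\theta}$ we have $|M-Nt|\le\sqrt{m_0}\log n$ with probability $1-n^{-\omega(1)}$, and exemptions cannot increase $\gamma$. In view of Lemma~\ref{lem:cluster}, it suffices to prove $\Pr^m(\gamma>r_+)\le n^{-\omega(1)}$. We work under $\Pr^m$.

The modified logarithmic Sobolev inequality \cite[Theorem~6.6]{BLM} applies to any function $Z$ of independent variables and any functions $Z_i$ that do not depend on the $i$th variable. It states that, for all real $\lambda$,
\[
\lambda\E[Ze^{\lambda Z}]-\E e^{\lambda Z}\log\E e^{\lambda Z}\le\sum_i\E\Bigl[e^{\lambda Z}\bigl(e^{-\lambda(Z-Z_i)}+\lambda(Z-Z_i)-1\bigr)\Bigr].
\]
Take $Z_i:=Z(G-e_i)$, where $e_i$ is the $i$th edge, and let $|\lambda|\le1$. By Lemma~\ref{lem:delete}, the event $\cE$ contributes $O(\nu\lambda^2)\E e^{\lambda Z}$ to the right-hand side. By Lemma~\ref{lem:cluster} and $0\le Z_i\le Z\le11k_0$, its complement contributes at most $\lambda^2me^{O(k_0)-k_0L^2}\le\lambda^2\E e^{\lambda Z}$. So $\lambda^{-1}\log\E e^{\lambda Z}$ has derivative $O(\nu)$, and integration gives $\log\E e^{\lambda(Z-\E Z)}=O(\nu\lambda^2)$ for $|\lambda|\le1$. As $k_0\le\nu$, Markov's inequality yields
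\begin{equation}\label{eq:tail}
\Pr^m\bigl(|Z-\E Z|\ge k_0/4\bigr)\le2e^{-\Omega(k_0^2/\nu)} .
\end{equation}

Let $r:=\lceil r_0\rceil+\lfloor k_0/2\rfloor$. By Theorem~\ref{thm:moments}, \eqref{eq:psiwindow} and the Paley--Zygmund inequality, with probability at least $e^{-O(\Lambda+1)}$ we have $X_r\ge\E X_r/2=e^{(1/2+o(1))k_0L^2}$. A cluster contains at most $(en/(10k_0))^{20k_0}=e^{O(k_0L)}$ sets of size $r$. So if $\cE$ holds as well, then $C_r\ge K$ and hence $Z\ge k_0/2$. Thus $\Pr^m(Z\ge k_0/2)\ge e^{-O(\Lambda+1)}$, which by~\eqref{eq:scales} exceeds the bound in~\eqref{eq:tail}. It follows that $\E Z\ge k_0/4$. Since $\gamma>r_+$ implies $Z=0$, a second use of~\eqref{eq:tail} finishes the proof. \qed

\subsubsection{Trading edges for vertices: Proof of Lemma~\ref{lem:drift}}
Let $\cV$ be the set of vertices whose exemption would decrease $\gamma$, and let $\Pi$ be the set of pairs at which a new edge would decrease $\gamma$. In either case the decrease is exactly one. Writing $\delta:=\psi(\gamma)-\psi(\gamma-1)\in[0,1]$, we have
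\[
\partial_t\E_{t,\theta}\psi(\gamma)=-\E_{t,\theta}\bigl[\delta|\Pi|\bigr],\qquad\partial_\theta\E_{t,\theta}\psi(\gamma)=-\E_{t,\theta}\bigl[\delta|\cV|\bigr].
\]
Integrating along a line segment, for $w\in\{w_+,w_-\}$ we obtain
\begin{equation}\label{eq:line}
\E_{t(1+1/w)}\psi(\gamma)-\E_{t,t}\psi(\gamma)=\int_0^t\E_{t+y/w,\,t-y}\Bigl[\delta\bigl(|\cV|-|\Pi|/w\bigr)\Bigr]\,\mathrm dy .
\end{equation}
We shall also use the elementary Poisson identity, valid for any non-negative function $h$,
\begin{equation}\label{eq:mecke}
t\sum_{uv\in\binom{[n]}2}\E_{t,\theta}\,h(G+uv,uv)=\E_{t,\theta}\sum_{e\in G}h(G,e).
\end{equation}

Let $W(G)$ be the union of all minimum dominating sets of $G$, and put $W_v:=W(G-v)$. If $v\in\cV$, then the $(\gamma-1)$-sets that leave only $v$ undominated are exactly the minimum dominating sets of $G-v$. In that case $|W_v|\ge\gamma-1$, and $v$ has no neighbor in $W_v$. Moreover, $\Pi$ consists of the pairs $uv$ with $v\in\cV$ and $u\in W_v$. Thus
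\begin{equation}\label{eq:Pi}
|\Pi|=\sum_{v\in\cV}|W_v|-|\Pi_2|,
\end{equation}
where $\Pi_2$ is the set of pairs that arise in this way from both of their endpoints.

\medskip\noindent\textbf{Step 1: an extra vertex.}
Let $G^+$ be the Poisson multigraph of rate $t$ on $n+1$ vertices, without exemptions. Our lemmas apply to it too, with $(n+1,1-e^{-t})$ in place of $(n,p)$. Fix a vertex $a$, and let $G:=G^+-a$. Let $\gamma'$ be the domination number of $G$ when the neighbors of $a$ are exempt, so that $\gamma'$ is distributed as $\gamma$ under $\Pr_{t,t}$. The smallest dominating set of $G^+$ containing $a$ has size $\gamma'+1$. Hence
\begin{equation}\label{eq:extra}
\gamma'=\gamma(G^+)-\one_{\{a\in W(G^+)\}} .
\end{equation}
We claim that
\begin{equation}\label{eq:stable}
\E|\gamma(G^+)-\gamma(G)|=o(1).
\end{equation}
A minimum dominating set of $G$ also dominates $a$, except with probability $e^{-t\gamma(G)}$. So $\E(\gamma(G^+)-\gamma(G))_+\le e^{-tr_-}+o(1)=o(1)$. In the other direction, take a minimum dominating set $A$ of $G^+$. For every vertex $a'$, the difference $\gamma(G^+-a')-|A|$ is at most the number of vertices outside $A$ whose only neighbor in $A$ is $a'$. Summed over $a'$, these numbers total at most $n$, and also at most $|P(A)|$ plus the number of pairs carrying multiple edges. By symmetry, (E2) and Lemma~\ref{lem:location}, we get $\E(\gamma(G)-\gamma(G^+))_+=O((P_0+d^2)/n)+o(1)=o(1)$. This proves~\eqref{eq:stable}, and with~\eqref{eq:extra} it gives
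\begin{equation}\label{eq:exempt}
\E_{t,t}\psi(\gamma)\ge\E_t\psi(\gamma-1)-o(1).
\end{equation}

\medskip\noindent\textbf{Step 2: proof of~\eqref{eq:slow}.}
Given $G-v$ and the exemptions, $v$ has no neighbor in $W_v$ with probability $e^{-t|W_v|}$. So by~\eqref{eq:Pi},
\[
\E_{t,\theta}\bigl(|\Pi|-w_+|\cV|\bigr)_+\le n\max_{w\ge w_+}(w-w_+)e^{-tw}\le\frac{ne^{-tw_+}}t=O\Bigl(\frac{w_+}{tL}\Bigr).
\]
For $w=w_+$ the integral in~\eqref{eq:line} is therefore at least $-O(1/L)$. Together with~\eqref{eq:exempt}, this proves~\eqref{eq:slow}.

\medskip\noindent\textbf{Step 3: many optimal clusters.}
Consider the potential $U:=\log\min\{C_\gamma,K\}-(1+\log K)\gamma$. It never decreases when an edge is added, and it increases by at least one when $\gamma$ drops. Put $t':=t(1+1/w_+)$. Monotonicity in $\theta$, followed by~\eqref{eq:slow} and~\eqref{eq:exempt} for $\psi(y)=y$, gives
\[
\E_{t,\theta}\gamma-\E_{t',\theta}\gamma\le\E_{t,0}\gamma-\E_{t',t'}\gamma\le2+o(1).
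\]
Thus $\E_{t',\theta}U-\E_{t,\theta}U=O(L)$.

On the event $\cE^*\cap\{C_\gamma\le K\}$, every edge satisfies $U(G)-U(G-e)\ge y_{\gamma,e}/C_\gamma$. By (E2) and~\eqref{eq:y}, these lower bounds sum to at least $(1-\eps)P_0-Y$. So~\eqref{eq:mecke} shows that, for $x\in[t,t']$,
\[
x\,\partial_x\E_{x,\theta}U=\E_{x,\theta}\sum_e\bigl(U(G)-U(G-e)\bigr)\ge(1-\eps)P_0\bigl(\Pr_{x,\theta}(C_\gamma\le K)-n^{-10}\bigr)-\E_{x,\theta}Y .
\]
The total variation distance between $\Pr_{x,\theta}$ and $\Pr_{t,\theta}$ equals that between the two Poisson laws of $M$, which is $O(T/\sqrt{m_0})=O(1/\sigma)=o(1)$. Now integrate against $\mathrm dx/x$, using Lemma~\ref{lem:rigid} and $P_0/w_+\sim L^2$. This gives $L^2(\Pr_{t,\theta}(C_\gamma\le K)-o(1))\le O(L)$, and hence $\Pr_{t,\theta}(C_\gamma\le K)=o(1)$.

On $\cE^*\cap\{C_\gamma\ge K\}$ there are $K$ minimum dominating sets with pairwise intersections at most $(1+2\eps)\mu$. By the Cauchy--Schwarz inequality,
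\[
|W(G)|\ge\frac{(K\gamma)^2}{K\gamma+K^2(1+2\eps)\mu}=(1-o(1))n .
\]
Applied to $G^+$, this shows by symmetry that whp $a\in W(G^+)$. So~\eqref{eq:extra} and~\eqref{eq:stable} improve~\eqref{eq:exempt} to
\begin{equation}\label{eq:exempt2}
\E_{t,t}\psi(\gamma)=\E_t\psi(\gamma-1)+o(1).
\end{equation}

\medskip\noindent\textbf{Step 4: proof of~\eqref{eq:fast}.}
By~\eqref{eq:mecke}, $t\,\E_{t,\theta}|\Pi_2|$ is the expected number of edges $e$ with $e\in\Pi_2(G-e)$. Such an edge is private for every minimum dominating set of $G$, and each of its endpoints lies in some minimum dominating set. There are never more than $n$ such edges. On $\cE^*$ we can say more:
\begin{itemize}
\item If $C_\gamma=1$, then the head of $e$ with respect to the first leader is loose. So there are at most $Y$ such edges.
\item If $C_\gamma=2$, then either $e$ has the same head for the first two leaders, or its head for the first lies in the second. By (E3) there are at most $2\nu+r_+$ such edges.
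\item If $C_\gamma\ge3$, then $e$ has the same head for two of the first three leaders. By (E3) there are at most $4\nu$ such edges.
\end{itemize}
Lemmas~\ref{lem:rigid} and~\ref{lem:location} and Step~3 now give
\[
t\,\E_{t,\theta}|\Pi_2|\le\E_{t,\theta}Y+4\nu+r_+\Pr_{t,\theta}(C_\gamma=2)+n^{-9}=o(w_-).
\]
On $\cE^*$ we have $|W_v|\ge w_-$ for all $v\in\cV$. So~\eqref{eq:Pi} implies $\E_{t,\theta}(|\cV|-|\Pi|/w_-)_+=o(1/t)$. For $w=w_-$ the integral in~\eqref{eq:line} is thus at most $o(1)$, and~\eqref{eq:exempt2} yields~\eqref{eq:fast}. This proves Lemma~\ref{lem:drift}, and with it Theorem~\ref{thm:sparse}. \qed

\section{Conclusion and open questions}\label{sec:conclusion}
Theorems~\ref{thm:threshold} and~\ref{thm:main} determine the extent of concentration of $\gamma(G_{n,p})$ whenever $np\to\infty$. Our arguments leave the following problems open.
\begin{itemize}
\item {\bf Fixed number of edges.} The lower bound on $m$ in Theorem~\ref{thm:Gnm} is the condition $\Lambda\to0$, and we have no matching anti-concentration result.
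\begin{quest}
Does two-point concentration of $\gamma(G_{n,m})$ fail for $n\ll m\le n^{5/4}$?
\end{quest}
\item {\bf Point probabilities.} Below the threshold, \eqref{eq:cdf} shows that every single value has probability $o(1)$. The quantitative problem raised in~\cite{BWZ} remains.
\begin{quest}
Is $\max_k\Pr(\gamma(G_{n,p})=k)=O(1/\sigma)$ for $1/n\ll p\ll(\log n)^{2/3}n^{-2/3}$?
\end{quest}
\item {\bf Bounded average degree.} Several of our error terms vanish only as $np\to\infty$, so a central limit theorem for $p=d/n$ with large constant $d$ would need further ideas.
\end{itemize}

\end{document}
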